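# Partial fractions for curves and surfaces with a prescribed Gauss map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schröcker and Šír showed that a rational curve with a prescribed tangent field splits into partial fractions with the same tangent field. We prove a Mittag-Leffler theorem and a Riemann–Roch formula for such curves, in every dimension and genus and without genericity assumptions. These determine exactly which auxiliary poles permit a partial fraction decomposition, and they give the dimension of the solution space for every bound on the poles. We then extend the decomposition to surfaces with a prescribed normal field, including Pythagorean normal surfaces, and to hypersurfaces.

## 1. Previous work and results

Let $F$ be a polynomial vector of degree $d$ with coprime components. The rational curves $r$ with $r'=\lambda F$ form a vector space. If $F=\mathcal A\mathbf i\mathcal A^*$ for a quaternion polynomial $\mathcal A$, they are rational Pythagorean hodograph (PH) curves.

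Building on [5], Schröcker and Šír [1] constructed bases of this space for generic data in $\mathbb R^3$. They showed that every solution is a polynomial solution plus a sum of solutions, each with one finite pole and a polynomial part of degree at most $d$. The strongest later version I know is [2], which removes genericity by using residues and notes the extension to $\mathbb R^n$. The residue method is applied to rational arc length in [3] and to closed curves in [4].

In these decompositions each partial fraction may have a second pole, of order up to $d$, at infinity. They therefore give no dimension formula for curves with several poles and growth slower than $t^d$, where the polynomial parts must cancel. Closed curves are the main example.

The paper [1] ends by proposing an extension to Pythagorean normal (PN) surfaces. Pottmann's envelope formula [6] produces the nondevelopable rational PN surfaces, but it introduces extra denominators. Bizzarri, Lávička, Šír and Vršek [7] compute polynomial PN surfaces degree by degree, and remark that it is not known how to specialize the envelope formula to them.

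### 1.1 Curves

Let $X$ be a compact connected Riemann surface of genus $\gamma$ with canonical bundle $K$. Let $F=(F_1,\dots,F_n)$ be linearly independent sections, without common zero, of a line bundle $L$ of degree $d$. Let $V$ be their span.

A *solution* is a meromorphic map $r:X\to\mathbb C^n$ with $dr=\lambda F$, where $\lambda$ is a meromorphic section of $K\otimes L^{-1}$. For an effective divisor $D=\sum m_p\,p$, let $\mathcal R(D)$ be the space of solutions with poles bounded by $D$.

A *principal part* at $p$ is a germ of a meromorphic solution, modulo germs of holomorphic solutions. Let $\Gamma_p$ be the set of the $n$ vanishing orders at $p$ of nonzero elements of $V$. Put
$$e_p(m)=\#\big(\{0,\dots,m\}\setminus\Gamma_p\big),\qquad e(D)=\sum_p e_p(m_p),$$
$$g=d+1-n+(2n-1)\gamma .$$

Regard $V$ as a constant subsheaf of $L$ in the analytic topology, and set $W=H^0(X,L/V)$. An element $w\in W$ is given by local holomorphic sections of $L$ that differ locally by elements of $V$. For $X=\mathbb P^1$ we simply have $W=\mathbb C[t]_{\le d}/V$.

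Let $\operatorname{ord}_p w$ be the largest vanishing order at $p$ of a local representative of $w$, and put
$$W(D)=\{w\in W:\operatorname{ord}_p w>m_p\text{ for all }p\}.$$
For a principal part $\rho$ at $p$ with $d\rho=\lambda F$, put $\langle\rho,w\rangle=\operatorname{Res}_p(\lambda s)$, where $s$ represents $w$ near $p$. The choice of $s$ does not matter, because $\lambda F$ has no residue.

**Theorem 1.** We have $\dim W=g$, and the following hold.

(a) Finitely many principal parts $\rho_p$ are those of a global solution with no other poles if and only if $\sum_p\langle\rho_p,w\rangle=0$ for all $w\in W$.

(b) For every effective divisor $D$,
$$\dim\mathcal R(D)=n+e(D)-g+\dim W(D).$$

Call an effective divisor $B$ an *anchor* if every solution can be written as
$$r=r_0+\sum_p s_p,\qquad s_p\in\mathcal R(B+m_p\,p).\tag{1}$$
Here $p$ runs over the poles of $r$ outside $\operatorname{supp}B$, $m_p$ is the pole order, and $r_0$ has poles only in $\operatorname{supp}B$. The anchor is *exact* if the summands are always unique up to translation. In this language, the decomposition of [1, 2] says that $d\cdot\infty$ is an exact anchor on $\mathbb P^1$.

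**Theorem 2.**

(a) $B$ is an anchor if and only if $W(B)=0$. Every anchor has $e(B)\ge g$, with equality if and only if it is exact.

(b) For all but finitely many $o\in X$, the divisor $(g+n-1)\,o$ is an exact anchor.

(c) Let $X=\mathbb P^1$, $g>0$ and $\delta=\min\{j:t^j\notin V\}$. The smallest anchor supported at infinity is $(d-\delta)\infty$, and it is exact.

Write $x_+=\max(x,0)$. "Generic" means outside a proper algebraic subset.

**Theorem 3.**

(a) For any $F$, any $m_1,\dots,m_k$, and generic $(p_1,\dots,p_k)\in X^k$, the divisor $D=\sum m_ip_i$ satisfies
$$e(D)=\sum_i(m_i-n+1)_+,\qquad \dim\mathcal R(D)=n+(e(D)-g)_+ .$$

(b) Fix any $\alpha=\prod_{i=1}^k(t-\beta_i)^{m_i}$ with distinct $\beta_i$, and any $m_0\ge0$. For generic $\mathcal A\in\mathbb H[t]$ of degree $a\ge1$, the PH solutions $b/\alpha$ with $\deg b\le\deg\alpha+m_0$ form a space of dimension
$$3+\Big(\sum_{i=0}^k(m_i-2)_+-2a+2\Big)_+ .$$
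If $a\ge2$, those with rational signed arc length $\int\lambda\mathcal A\mathcal A^*dt$ form a subspace of dimension
$$3+\Big(\sum_{i=0}^k(m_i-3)_+-2a+3\Big)_+ .$$

For example, $a=2$ and $(m_0,\dots,m_3)=(6,4,3,3)$ give dimension $9$, as in the last example of [1].

**Corollary 4 (closed curves).** Let $X=\mathbb P^1$, $n=3$ and $d=2a$, and let $F$ be real. Consider real solutions that are bounded on $\mathbb R$. Let $\omega_1,\dots,\omega_k$ be distinct monic irreducible real quadratics.

(a) Suppose all $m_j\ge d$. Among the bounded solutions with denominator $\prod\omega_j^{m_j}$, the sums of bounded solutions with denominators $\omega_j^{m_j}$ form a subspace of codimension $(k-1)(d-2)$.

(b) Fix a generic monic irreducible quadratic $\omega$. Every bounded solution with denominator $\omega^m\prod\omega_j^{m_j}$, where $\omega_j\neq\omega$, is a sum $r_0+\sum s_j$ of bounded solutions. Here $s_j$ has denominator $\omega^{a+1}\omega_j^{m_j}$, and $r_0$ has a power of $\omega$ as denominator. The summands are unique up to translation.

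### 1.2 Surfaces and hypersurfaces

Let $\Bbbk=\mathbb R$ or $\mathbb C$, let $O=\Bbbk[t_1,\dots,t_\ell]$, and let $N\in O^{\ell+1}$ have coprime components. Assume
$$\Delta=\det(N,\partial_1N,\dots,\partial_\ell N)\ne0 .$$
For a nonzero polynomial $q$, put $O_q=O[1/q]$ and
$$S(q)=\{x\in O_q^{\ell+1}:N\cdot dx=0\}.$$
These are the rational parametrizations with normal field $N$ and poles only on $q=0$.

Let $q=q_1\cdots q_k$ with distinct irreducible factors. Define
$$S_{\rm pf}(q)=\sum_J S\Big(\prod_{j\in J}q_j\Big),$$
where $J$ runs over the sets of at most $\ell$ indices such that the $q_j$, $j\in J$, have a common complex zero. For $\ell=1$, the equality $S(q)=S_{\rm pf}(q)$ is the decomposition into plane curves with one irreducible denominator factor.

For $\ell=2$ we write $u,v$ for the variables. An irreducible curve $C\subset\mathbb C^2$ is *contracted* if the Gauss map $(N_1:N_2:N_3)$ is constant on it. Put
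$$\kappa=\sum_{C\text{ contracted}}\operatorname{ord}_C\Delta\ \le\ \deg\Delta .$$

**Theorem 5.** Let $\ell=2$.

(a) There are two vector-valued linear differential operators $Q_1,Q_2$ with polynomial coefficients, depending only on $N$, with the following property. For every $q$, the space $Q_1O_q+Q_2O_q$ is contained in $S(q)$ with codimension at most $\kappa$.

(b) For every squarefree $q$, the subspace $S_{\rm pf}(q)$ has codimension at most $\kappa$ in $S(q)$.

(c) For generic $\mathcal A\in\mathbb H[u,v]$ of degree $a\ge2$, the PN field $N=\mathcal A\mathbf i\mathcal A^*$ satisfies our assumptions and has $\kappa=0$.

Thus, for a generic PN field, every rational solution has a partial fraction decomposition into solutions. Its polynomial solutions are exactly $Q_1f_1+Q_2f_2$ with polynomials $f_1,f_2$. The proof obtains $Q_1,Q_2$ by specializing the envelope formula, although it does not give them in closed form.

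**Theorem 6.** Let $\ell$ be arbitrary. If $N$ has no complex zero and the Gauss map $\mathbb C^\ell\to\mathbb P^\ell$ has finite fibres, then $S(q)=S_{\rm pf}(q)$ for every squarefree $q$.

Section 6 shows that the number $\ell$ of factors cannot be reduced, and that contracted curves can destroy the decomposition even for PN fields.

## 2. Proof of Theorem 1

We adapt the classical reciprocity law for differentials of the second kind. The local residue condition is the one used in [2].

### Local duality

Let $\mathcal P_p(m)$ be the space of principal parts of order at most $m$, and let $z$ be a local coordinate at $p$. Since $F(p)\ne0$, the map $\rho\mapsto\lambda$ identifies $\mathcal P_p(m)$ with the polar parts $\lambda$ of order at most $m+1$ that satisfy $\operatorname{Res}_p(\lambda F)=0$.

The residue pairing therefore gives
$$\mathcal P_p(m)\cong\big(L_p/(V+z^{m+1}L_p)\big)^*,$$
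where $L_p$ is the stalk. Hence
$$\dim\mathcal P_p(m)=e_p(m),\qquad w\perp\mathcal P_p(m)\iff\operatorname{ord}_pw>m.\tag{2}$$

By the identity theorem, a nonzero $w$ has a nonzero germ at every point. If $s$ represents it at $p$, then $V+\mathbb Cs$ has exactly one vanishing order outside $\Gamma_p$, and this order is $\operatorname{ord}_pw$. In particular $\operatorname{ord}_pw$ is finite.

### The dimension of $W$

Identify $\mathbb C^n$ with $V$ by $c\mapsto c\cdot F$. The sequence $0\to V\to L\to L/V\to0$ gives an exact sequence
$$0\to H^0(L)/V\to W\xrightarrow{\ \mathrm{per}\ }H^1(X,\mathbb C^n)\to H^1(L).$$
In de Rham and Dolbeault cohomology, the last map is $\theta\mapsto\theta^{0,1}\cdot F$.

Give $H^1(X,\mathbb C^n)$ the nondegenerate pairing $\int\theta\wedge\theta'$, with summation over components. Let
$$U=\{[\mu F]:\mu\in H^0(K\otimes L^{-1})\}.$$
By Serre duality, $\theta^{0,1}\cdot F$ is zero in $H^1(L)$ exactly when $\int\theta\wedge\mu F=0$ for all $\mu$. Thus
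$$\mathrm{per}(W)=U^\perp.\tag{3}$$
An exact holomorphic form on $X$ vanishes, so $\dim U=h^0(K\otimes L^{-1})$. The classical Riemann–Roch theorem now gives
$$\dim W=h^0(L)-n+2\gamma n-h^0(K\otimes L^{-1})=g.$$

### Reciprocity

Let $\lambda$ be a global meromorphic section such that $\lambda F$ has no residues. Then $\lambda F$ has a class in $H^1(X,\mathbb C^n)$, which vanishes exactly when $\lambda F=dr$ for a meromorphic $r$.

Represent $w\in W$ by sections $s_i$ on an open cover in which each pole of $\lambda$ has a neighbourhood meeting only one member. Write $s_i-s_j=c_{ij}\cdot F$, where $(c_{ij})$ is a locally constant cocycle. A partition of unity gives smooth maps $\psi_i$ that vanish near the poles and satisfy $\psi_i-\psi_j=c_{ij}$.

The form $\theta=d\psi_i$ is global and represents $\mathrm{per}(w)$, up to a sign convention. The smooth section $s=s_i-\psi_i\cdot F$ is also global. Away from the poles, $d(s\lambda)=-\theta\wedge\lambda F$. Stokes' theorem gives
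$$2\pi i\sum_p\operatorname{Res}_p(\lambda s)=\int_X\theta\wedge\lambda F.\tag{4}$$
The right side is the pairing of $[\theta]$ with $[\lambda F]$. Indeed, $\lambda F$ can be made smooth by subtracting exact forms supported near the poles, where $\theta=0$.

### Conclusion

If $\lambda F=dr$, then (4) vanishes. This proves necessity in (a).

Conversely, suppose the $\rho_p$ satisfy the stated condition. Apply it first to the elements of $W$ that come from $H^0(L)$. By Serre duality there is a global $\lambda$ with the required polar parts.

By (3) and (4), the class $[\lambda F]$ is orthogonal to $U^\perp$. Hence $[\lambda F]=[\mu F]$ for some holomorphic $\mu$. Then $(\lambda-\mu)F=dr$, and $r$ has the required principal parts.

For (b), part (a) gives an exact sequence
$$0\to\mathbb C^n\to\mathcal R(D)\to\bigoplus_p\mathcal P_p(m_p)\to W^*.\tag{5}$$
By (2), the direct sum has dimension $e(D)$ and the last map has rank $g-\dim W(D)$. ∎

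## 3. Dimension formulas and anchors

### Proof of Theorem 3(a)

The Wronskian $\widehat w=\operatorname{Wr}(F_1,\dots,F_n,s)$ does not depend on the local representative $s$ of $w$. It embeds $W$ as a $g$-dimensional space $\widehat W$ of sections of $L^{n+1}\otimes K^{n(n+1)/2}$.

The Wronskian of $j$ germs with distinct orders $b_1,\dots,b_j$ has order $\sum b_i-\binom j2$. Therefore
$$\operatorname{ord}_p\widehat w=\operatorname{ord}_p\operatorname{Wr}(F)+\operatorname{ord}_pw-n.\tag{6}$$

Take the $p_i$ distinct and outside the finite zero set of $\operatorname{Wr}(F)$. Then $\Gamma_{p_i}=\{0,\dots,n-1\}$, so $e_i:=e_{p_i}(m_i)=(m_i-n+1)_+$. By (6), $W(D)$ corresponds to the elements of $\widehat W$ that vanish on $\sum e_ip_i$.

We must show that these $e=\sum e_i$ conditions generically have rank $\min(e,g)$. Maximal rank is a Zariski-open condition, so one configuration suffices.

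Choose a point where neither $\operatorname{Wr}(F)$ nor the Wronskian of $\widehat W$ vanishes, and a coordinate $z$ centred there. Put $p_i$ at $z=\varepsilon c_i$, for any fixed distinct numbers $c_i$. The conditions are equivalent to the vanishing of $e$ successive divided differences, with nodes repeated according to the $e_i$.

As $\varepsilon\to0$, these functionals tend to the first $e$ Taylor coefficients, which have rank $\min(e,g)$ on $\widehat W$. So the rank is maximal for small $\varepsilon\ne0$. Thus generically
$$\dim W(D)=(g-e(D))_+,\tag{7}$$
and Theorem 1 gives the formula. ∎

### Proof of Theorem 3(b)

Put $D=m_0\infty+\sum m_i\beta_i$. Use $F=\mathcal A\mathbf i\mathcal A^*$ with $n=3$ for the first formula. Use $F=(\mathcal A\mathcal A^*,\mathcal A\mathbf i\mathcal A^*)$ with $n=4$ for the second.

Consider the Zariski-open set of $\mathcal A$ for which $F$ has no zero on $\mathbb P^1$, and $\operatorname{Wr}(F)$ is nonzero and has no zero on $\operatorname{supp}D$. On this set, Theorem 1 and the constant solutions give
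$$\dim\mathcal R(D)\ge n+(e(D)-g)_+.$$
Also, $\mathcal R(D)$ is the kernel of the linear system $(\alpha b'-\alpha'b)\wedge F=0$, whose coefficients are polynomial in those of $\mathcal A$. It therefore suffices to find one $\mathcal A$ in this set for which equality holds.

Write $\mathcal A=y+z\mathbf j$ with complex polynomials $y,z$, and let bars denote conjugation of coefficients. Then
$$\mathcal A\mathbf i\mathcal A^*=\mathbf i(y\bar y-z\bar z)-2\mathbf i\,yz\,\mathbf j,\qquad \mathcal A\mathcal A^*=y\bar y+z\bar z.\tag{8}$$
Take $z=1$. For $n=3$, the choice $y=t^a+\mathbf i$ gives $V=\langle1,t^a,t^{2a}\rangle$. For $n=4$ and $a\ge2$, the choice $y=t^a+\mathbf it$ gives $V=\langle1,t,t^a,t^{2a}+t^2\rangle$. Both spaces have dimension $n$ and no common zero on $\mathbb P^1$.

On $\mathbb P^1$, the configurations $(\varepsilon c_i)$ in the proof of (a) can be taken to be Möbius images of any given configuration. So the conclusion of (a) holds for $\tau D$ for generic $\tau\in\mathrm{PGL}_2(\mathbb C)$, and hence for some real $\tau$. Reparametrizing $\mathcal A$ by $\tau$ and clearing denominators gives the required example.

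Finally, $g=2a+1-n$. For $n=4$, forgetting the arc length coordinate lowers the dimension by one. ∎

### Proof of Theorem 2

Suppose $W(B)=0$. Then the last map of (5) for $B$ is surjective. By Theorem 1(a), any principal part at a point $p\notin\operatorname{supp}B$ extends to a global solution whose other poles are bounded by $B$. Applying this to each principal part of $r$ outside $\operatorname{supp}B$ gives (1).

Conversely, let $B$ be an anchor. Fix $p\notin\operatorname{supp}B$ and $o\ne p$. Since $W$ is finite-dimensional, $W(Mo)=0$ for large $M$. By the previous paragraph, every principal part $\rho$ at $p$ occurs in some global solution. The summand $s_p$ of that solution has principal part $\rho$, and its other poles are bounded by $B$.

Theorem 1(a) and (2) now give $\langle\rho,w\rangle=0$ for all $w\in W(B)$. As $\rho$ is arbitrary, $\operatorname{ord}_pw=\infty$, so $w=0$.

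For an anchor, each $s_p$ is determined exactly up to $\mathcal R(B)$. This space contains the constants and has dimension $n+e(B)-g$. This proves (a).

Part (b) follows from (a) and (7).

For (c), a polynomial $P$ has order $d-\deg P$ at infinity. The largest order of a nonzero $w$ there is thus $d-\delta$. Hence $W(M\infty)=0$ exactly when $M\ge d-\delta$. Since $d-\delta+1,\dots,d$ lie in $\Gamma_\infty$, we have $e_\infty(d-\delta)=e_\infty(d)=g$. ∎

### Proof of Corollary 4

A real solution is bounded exactly when it has no pole in $\mathbb R\cup\{\infty\}$. All divisors below are invariant under conjugation. We may therefore compute dimensions over $\mathbb C$ and take real parts of decompositions.

(a) Let $D_j$ be the zero divisor of $\omega_j^{m_j}$. On $\mathbb P^1$, a nonzero $w$ has order at most $d$ everywhere, so $W(D_j)=0$. Modulo constants, the sum of the spaces $\mathcal R(D_j)$ is direct and has dimension $\sum e(D_j)-kg$. Modulo constants, $\mathcal R(\sum D_j)$ has dimension $\sum e(D_j)-g$. Here $g=d-2$.

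(b) For generic $(p_1,p_2)$, the divisor $B=(a+1)(p_1+p_2)$ has $e(B)=2a-2=g$. By (7) it is an exact anchor. The pairs $(\beta,\bar\beta)$ are Zariski dense in $\mathbb C^2$, so we may take $p_1,p_2$ to be the roots of $\omega$. Now group conjugate poles in (1). Uniqueness follows from $\mathcal R(B)=\mathbb C^3$. ∎

## 4. Proof of Theorem 5

Let $\mathcal D$ be the Weyl algebra of differential operators in $u,v$ with coefficients in $O$. We use three published results.

- **Leĭnartas [8].** If $q=q_1\cdots q_k$ with distinct irreducible factors, then $O_q=\sum_JO[1/\prod_{j\in J}q_j]$. The sum is over those $J$ for which the $q_j$ are algebraically independent and have a common complex zero.
- **Stafford [9].** Every right ideal of $\mathcal D$ is generated by two elements.
- **Roos [10].** $\mathcal D$ has global dimension $2$. In particular, the kernel of a map between free $\mathcal D$-modules is projective.

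Using projective modules to parametrize linear differential systems is a standard idea; see [11]. The ideal $I$ below is a two-variable relative of the ideals in [12]. What must be shown is that the parametrization reaches the solutions without creating poles.

### Step 1: the operators

If $N\cdot dx=0$, the support function $h=N\cdot x$ satisfies $h_u=N_u\cdot x$ and $h_v=N_v\cdot x$. Conversely, for any rational $h$, these three equations determine a solution $x=Eh$. This is the envelope formula. The operator $E$ has order one, and $\Delta E$ has polynomial coefficients.

Consider the right $\mathcal D$-module
$$M=\{Y\in\mathcal D^3:N\cdot\partial_uY=N\cdot\partial_vY=0\},$$
where products are compositions of operators. It is projective by Roos' theorem. The map $Y\mapsto N\cdot Y$ identifies $M$ with a right ideal $I$, with inverse $T\mapsto ET$. The Leibniz rule shows that $\Delta^2\in I$.

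By Stafford's theorem, $I=T_1\mathcal D+T_2\mathcal D$. Put $Q_j=ET_j$, so that $M=Q_1\mathcal D+Q_2\mathcal D$. Projectivity gives right-linear maps $\sigma_j:I\to\mathcal D$ with
$$T=T_1\sigma_1(T)+T_2\sigma_2(T)\qquad(T\in I).$$

Define $R_j=\sigma_j(\Delta^2)\Delta^{-2}$, an operator with rational coefficients. Then $T_1R_1+T_2R_2=1$. For $T\in I$ and large $s$, we can write $T\Delta^s=\Delta^2T'$ with $T'\in\mathcal D$. Applying $\sigma_j$ and cancelling $\Delta^s$ gives
$$R_jT=\sigma_j(T)\in\mathcal D.\tag{9}$$
Every rational solution satisfies
$$x=Q_1f_1+Q_2f_2,\qquad f_j=R_j(N\cdot x).\tag{10}$$

These constructions, and the codimensions in the theorem, are preserved by extension from $\mathbb R$ to $\mathbb C$. From now on let $\Bbbk=\mathbb C$.

### Step 2: reduction to one curve

For an irreducible polynomial $\pi$, let $O_{(\pi)}$ be the ring of rational functions with no pole along $C=\{\pi=0\}$. Let $S_\pi$ be the space of solutions in $O_{(\pi)}^3$, and put
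$$G_\pi=Q_1O_{(\pi)}+Q_2O_{(\pi)}\subset S_\pi.$$

If $x\in G_\pi$, then (9) shows that the functions $f_j$ in (10) lie in $O_{(\pi)}$. Since $O_q=\bigcap_{\pi\nmid q}O_{(\pi)}$, we obtain an injection
$$S(q)/(Q_1O_q+Q_2O_q)\hookrightarrow\prod_{\pi\nmid q}S_\pi/G_\pi.$$
Part (a) therefore follows from the next lemma.

**Lemma 7.** If $C$ is not contracted, then $S_\pi=G_\pi$. In all cases, $\dim S_\pi/G_\pi\le\operatorname{ord}_\pi\Delta$.

*Proof.* Suppose an operator $Y$ has coefficients in $O_{(\pi)}$ and all its values are solutions. Then $Y(O_{(\pi)})\subset G_\pi$. Indeed, $Y\circ s\in M$ when $s$ is a high power of a common denominator prime to $\pi$, and $Yf=(Y\circ s)(f/s)$.

Some component of $N$ is a unit in $O_{(\pi)}$. After dividing by it, we may assume $N=(\varphi_1,\varphi_2,1)$. The envelope equations become
$$dh=x_1\,d\varphi_1+x_2\,d\varphi_2,\qquad x_3=h-x_1\varphi_1-x_2\varphi_2.$$

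Put the Jacobian matrix of $(\varphi_1,\varphi_2)$ in Smith form over the discrete valuation ring $O_{(\pi)}$. This gives a basis $\xi,\eta$ of the derivations of $O_{(\pi)}$ and integers $0\le b\le c$ with $b+c=\operatorname{ord}_\pi\Delta$. The pair $(x_1,x_2)$ is obtained from $(\pi^{-b}\xi h,\ \pi^{-c}\eta h)$ by a matrix invertible over $O_{(\pi)}$.

Support functions therefore identify $S_\pi$ with
$$H=\{h\in O_{(\pi)}:\ \pi^b\mid\xi h,\ \ \pi^c\mid\eta h\}.$$
Let $G\subset H$ correspond to $G_\pi$. The constant solutions show that $\varphi_1,\varphi_2\in H$.

Call a scalar operator $T$ *good* if $T$, $\pi^{-b}\xi T$ and $\pi^{-c}\eta T$ have coefficients in $O_{(\pi)}$. By the first paragraph, a good operator maps $O_{(\pi)}$ into $G$. Multiplication by $\pi^{c+1}$ is good, so $\pi^{c+1}O_{(\pi)}\subset G$.

If $c=0$, the identity is good and $H=G$. Assume $c\ge1$. If $b=c$, every basis of derivations works, and we choose one in which $\eta\pi$ is a unit. There are three cases.

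*Case 1: $\eta\pi$ is a unit and $b=0$.* Rescale so that $\eta\pi=1$, and set
$$T=\sum_{j=0}^c\frac{(-\pi)^j}{j!}\eta^j.$$
The sum for $\eta T$ telescopes to $(-\pi)^c\eta^{c+1}/c!$, so $T$ is good. For $h\in H$ and $1\le j\le c$, the function $\eta^jh$ is divisible by $\pi^{c+1-j}$. Hence $h-Th\in\pi^{c+1}O_{(\pi)}$, and $H=G$.

*Case 2: $\eta\pi$ is a unit and $b\ge1$.* Every $h\in H$ has $dh=0$ along $C$, so it equals a constant $h_0$ on $C$. Applied to $\varphi_1,\varphi_2$, this shows that $C$ is contracted.

The derivation $\eta$ lowers every positive vanishing order by exactly one. Hence $\pi^{c+1}\mid h-h_0$, and $\dim H/G\le1$.

*Case 3: $\pi\mid\eta\pi$.* Here $b<c$. Since $\eta$ belongs to a basis, it induces a nonzero derivation of the function field $\mathbb C(C)$. The kernel of that derivation is $\mathbb C$. It kills $\varphi_1|_C$ and $\varphi_2|_C$, so $C$ is contracted.

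Multiplication by $\pi^c$ is good, because $\pi\mid\eta\pi$ and $b\le c-1$. If $h=\pi^jf\in H$ with $f\in O_{(\pi)}$ and $0\le j<c$, then
$$\eta f+j\,\frac{\eta\pi}{\pi}\,f=0\quad\text{on }C.$$
The quotient of two nonzero solutions of this equation is constant. So each of the first $c$ graded pieces of $H$, for the filtration by powers of $\pi$, has dimension at most one. Thus $\dim H/G\le c$. ∎

### Step 3: parts (b) and (c)

For (b), apply Leĭnartas' theorem to $f_1,f_2\in O_q$. Operators with polynomial coefficients create no new denominator factors. Hence $Q_1O_q+Q_2O_q\subset S_{\rm pf}(q)$, and (b) follows from (a).

For (c), use (8). After a constant complex change of coordinates, the components of $N$ are the coefficients of the quadratic
$$(y\zeta+\bar z)(z\zeta-\bar y)$$
in an auxiliary variable $\zeta$. The quadruples $(y,z,\bar y,\bar z)$ are Zariski dense among all quadruples of complex polynomials of degree at most $a$. We may therefore treat the four polynomials as independent.

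Suppose that $N$ vanishes on a curve. Then one of the pairs $(y,\bar z)$ and $(z,\bar y)$ has a common factor.

Suppose instead that a curve is contracted, which always happens if $\Delta\equiv0$. Then both $(y:\bar z)$ and $(z:\bar y)$ are constant on it. So a member of the pencil $\langle y,\bar z\rangle$ shares a factor with a member of $\langle z,\bar y\rangle$.

Put $c_j=\binom{j+2}2$. The pairs of polynomials of degree at most $a$ with a common factor of degree $j$ form a set of dimension at most $c_j+2c_{a-j}-1$. This expression is convex in $j$. Evaluating it at $j=1$ and $j=a$ shows that a nonconstant common factor is a condition of codimension at least $2a$.

The choice of the two pencil members involves only two parameters. Since $2a>2$, a generic quadruple avoids all these cases. ∎

## 5. Proof of Theorem 6

We realize the solutions as a coherent sheaf on a singular variety homeomorphic to affine space. Such varieties are the cuspidal quotients studied in [13]. It suffices to work over $\mathbb C$ and then take real parts. This section uses the Zariski topology.

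Let $\varphi:Z=\mathbb A^\ell\to Y=\mathbb P^\ell$ be the Gauss map, and let $\mathcal S$ be the sheaf of regular solutions. On a chart where $N$ is normalized to $(\varphi_1,\dots,\varphi_\ell,1)$, solutions correspond to regular functions $h$ with $dh=\sum x_j\,d\varphi_j$ and regular $x_j$. So $\mathcal S$ is locally the kernel of the relative differential
$$d:\mathcal O_Z\to\Omega_{Z/Y}.$$
The transition functions are the ratios $N_i/N_j$.

By Zariski's main theorem, $Z$ is open in a variety $\bar Z$ on which $\varphi$ extends to a finite map. Define the coherent $\mathcal O_Y$-algebra
$$\mathcal B=\ker\big(d:\varphi_*\mathcal O_{\bar Z}\to\varphi_*\Omega_{\bar Z/Y}\big).$$
The natural map $\nu:\bar Z\to\operatorname{Spec}_Y\mathcal B$ is finite and surjective.

It is also injective. To see this, complete at a point $y\in Y$. The completion of $\varphi_*\mathcal O_{\bar Z}$ is the product of the completed local rings at the points over $y$. Completion is exact, so the completion of $\mathcal B$ is the kernel of the completed derivation. Derivations kill idempotents. Hence this kernel contains the idempotents that separate the points over $y$.

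Thus $\nu$ is a homeomorphism. Put $Z'=\nu(Z)$ and $U_i=\nu(\{q_i\ne0\})$. Chevalley's theorem says that the image of an affine variety under a finite surjection is affine. So $Z'$ and all $U_i$ are affine.

The relative differential is $\mathcal O_{Z'}$-linear, so $\mathcal S'=\nu_*\mathcal S$ is coherent. For $k\ge2$, Čech cohomology and the local cohomology sequence give
$$S(q)\Big/\sum_iS(q/q_i)\ \cong\ H^{k-1}\Big(\bigcup_iU_i,\mathcal S'\Big)\ \cong\ H^k_T(Z',\mathcal S'),$$
where $T=Z'\setminus\bigcup U_i$.

This group vanishes if $T$ is empty, that is, if the $q_i$ have no common zero. By Grothendieck's vanishing theorem, it also vanishes if $k>\ell=\dim Z'$. Induction on $k$ finishes the proof. ∎

## 6. Sharpness for surfaces and hypersurfaces

**The number of factors is optimal for every $N$.** The envelope operator $E$ is defined in every dimension. The support function $h=\Delta^2/(t_1\cdots t_\ell)^s$ gives a solution $Eh\in S(t_1\cdots t_\ell)$. For large $s$, the Laurent polynomial $h$ contains a monomial with all exponents negative. So $Eh$ is not a sum of solutions whose denominators use proper subsets of $\{t_1,\dots,t_\ell\}$.

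**Contracted curves can obstruct decomposition.** Let $k\ge2$, and put
$$q=\prod_{j=1}^k(u-j),\qquad z=v(q-v),\qquad N=\big(2z,\ 2uz,\ 1-(1+u^2)z^2\big).$$
This is a PN field, of length $1+(1+u^2)z^2$. We claim that
$$S(q)\ne\sum_jS\big(q/(u-j)\big).$$

On the curves $C_1=\{v=0\}$ and $C_2=\{v=q\}$ we have $N=(0,0,1)$. Hence, for every $x\in S(q)$, the coordinate $x_3$ is constant on each curve. If $x\in S(q/(u-j))$, then $x$ is regular at $(j,0)\in C_1\cap C_2$, so the two constants agree. It remains to find a solution for which they differ.

Direct computation gives
$$\Delta=(q-v)\Delta_1,\qquad \Delta_1=-4v(q-2v)\big(1+(1+u^2)z^2\big).$$
Modulo $q-v$ we have $\Delta_1\equiv4q^2$, which is a unit of $O_q$. By the Chinese remainder theorem, there is $\varepsilon\in\Delta_1^2O_q$ with $\varepsilon-1\in(q-v)^2O_q$.

Put $x=E(\varepsilon N_3)$. The first condition on $\varepsilon$ gives $(q-v)x\in O_q^3$. Since $E(N_3)=(0,0,1)$, the second gives $\Delta_1x\in O_q^3$. Hence $x\in S(q)$.

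On both curves $x_3=N\cdot x=\varepsilon$. So $x_3=0$ on $C_1$ and $x_3=1$ on $C_2$, which proves the claim. ∎
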